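\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\KL}{D_{\rm KL}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Majorization of unbounded experiments]{Catalytic and large-sample majorization\\ of unbounded statistical experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for exact catalytic majorization between finite statistical experiments whose likelihood ratios may be unbounded. When the experiments and the catalyst have finite R\'enyi divergences of all orders, the conditions are generically the strict inequalities between the temperate multivariate R\'enyi divergences and between the Kullback-Leibler divergences. The tropical conditions of earlier results are not needed, and the non-generic cases are characterized as well. If the catalyst may have arbitrary tails, only the divergences indexed by the probability simplex and the Kullback-Leibler divergences remain. We also extend the multivariate large-sample theorem to unbounded experiments, with a growth condition in place of the tropical conditions, and show that a uniform gap between the divergences would not suffice. Optimal conversion rates and a characterization of asymptotic majorization follow.
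\end{abstract}

\maketitle

\section{Introduction}

A {\it finite statistical experiment} is a tuple $P=(p_1,\ldots,p_d)$ of probability measures on a common sample space, $p_k$ being the law of the data when the unknown state is $k$. Following Blackwell \cite{Blackwell,Torgersen}, $P$ {\it majorizes} $Q=(q_1,\ldots,q_d)$, written $P\succeq Q$, if one Markov kernel sends every $p_k$ to $q_k$.

Two relaxations of this order arise from the product $P\boxtimes R=(p_k\otimes r_k)_k$. Majorization {\it in large samples} means that $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$. {\it Catalytic} majorization means that $P\boxtimes R\succeq Q\boxtimes R$ for some experiment $R$ from a prescribed class. Both are governed by the transform and the {\it temperate multivariate R\'enyi divergences}
$$
\Phi_\alpha(P)=\int p_1^{\alpha_1}\cdots p_d^{\alpha_d},\qquad D_\alpha(P)=\frac{\log\Phi_\alpha(P)}{\max_k\alpha_k-1},\qquad \alpha_1+\cdots+\alpha_d=1.
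$$
The relevant parameters lie in the punctured simplex $A_+$ and in a union $A_-$ of $d$ cones. The limits of $D_\alpha$ at infinity are the {\it tropical} divergences.

Large-sample majorization was treated for $d=2$ by Mu, Pomatto, Strack, and Tamuz \cite{Mu}, and for general $d$ on finite sample spaces by Farooq, Fritz, Haapasalo, and Tomamichel \cite{Farooq}, using the real-algebraic theory of \cite{Fritz}. Finite sample spaces with unequal supports are studied in \cite{Verhagen}. The closest result to ours is Haapasalo's theorem \cite[Theorem 10]{Haapasalo} for standard Borel sample spaces. It states that, if all likelihood ratios of $P$ and $Q$ are bounded, then the conditions
\begin{align}
D_\alpha(P)&>D_\alpha(Q)&&\forall\alpha\in A_+\cup A_-,\label{eq:temp}\\
\KL(p_k\|p_\ell)&>\KL(q_k\|q_\ell)&&\forall k\neq\ell,\label{eq:kl}
\end{align}
together with strict inequalities for all tropical divergences, imply both kinds of majorization. The converse there gives only non-strict inequalities. For $d=2$, the supplement of \cite{Mu} (Appendix J) covers some unbounded pairs: those where $Q$ is bounded, and those where the cumulant generating functions have bounded second derivatives and the divergences stay apart at infinity. An exact criterion for catalysis is known for majorization of finite probability vectors, by the theorem of Klimesh and Turgut \cite{Klimesh,Turgut}. The conclusions of \cite{Haapasalo} ask whether boundedness and the tropical conditions can be removed in the catalytic and asymptotic settings.

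We answer this question and obtain the following results. Call $P$ and $Q$ {\it untied} if there are no $k\neq\ell$ such that $(p_k,p_\ell)$ and $(q_k,q_\ell)$ have the same R\'enyi divergences of all orders in $(0,1)$.
\begin{itemize}
\item Among experiments with finite R\'enyi divergences of all orders, an untied pair admits a catalyst {\it if and only if} \eqref{eq:temp} and \eqref{eq:kl} hold. Theorem \ref{thm:cat} also gives the exact criterion for tied pairs, and for experiments whose transforms are finite only near the simplex.
\item Let $P$ be arbitrary and let $Q$ have finite Kullback-Leibler divergences. If the catalyst is only required to consist of mutually absolutely continuous measures, the exact criterion for an untied pair is \eqref{eq:kl} together with \eqref{eq:temp} on $A_+$ alone (Theorem \ref{thm:simplex}).
\item Large-sample majorization follows from \eqref{eq:temp}, \eqref{eq:kl}, and a growth condition which, for bounded experiments, is exactly the tropical condition (Theorem \ref{thm:LS}). Proposition \ref{prop:example} shows that a uniform gap between the divergences cannot replace it.
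\end{itemize}

The catalytic results do not use semirings. We write the difference of two experiments as a second derivative of a matrix of signed measures. We then make this matrix positive by convolving it with a slowly varying log-concave weight and adding terms that the second derivative annihilates. Smoothing a signed measure into a positive one goes back to Ruzsa and Sz\'ekely \cite{Ruzsa}. We borrow their geometric series, which was applied to stochastic dominance on the line in \cite{PST}. Wide Gaussian weights serve a similar purpose for bounded real random variables in \cite{MAS}. The large-sample result uses Haapasalo's theorem for a bounded part of the target. The remaining part is produced by exponential tilting, the tool used for $d=2$ in \cite{Mu}.

The paper is arranged as follows. Section \ref{sec:back} fixes notation and recalls the results we use. Catalysts are constructed in Section \ref{sec:cat}, and the tails of an unbounded target are simulated in Section \ref{sec:tails}. Section \ref{sec:main} contains the main theorems and their consequences, and Section \ref{sec:concl} lists what remains open.

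\section{Background}\label{sec:back}

We fix $d\geq2$ and use the following notation.
\begin{itemize}
\item $[d]=\{1,\ldots,d\}$, the vectors $e_k$ form the standard basis of $\R^d$, and $\one=\sum_ke_k$.
\item $\A=\{\alpha\in\R^d\,|\,\sum_k\alpha_k=1\}$, with its relative topology, and $p^\alpha=\prod_kp_k^{\alpha_k}$.
\item $\Delta\subset\A$ is the probability simplex and $A_+=\Delta\setminus\{e_1,\ldots,e_d\}$.
\item $A_k=\{\alpha\in\A\,|\,\alpha_k>1,\ \alpha_\ell\leq0\text{ for }\ell\neq k\}$ and $A_-=\bigcup_kA_k$.
\end{itemize}

\subsection{Experiments and sublinear functions}

A {\it tuple} consists of $d$ finite measures on a standard Borel space. The relation $\succeq$ and the product $\boxtimes$ are defined for tuples as for experiments. The sum $P\boxplus Q$ is the componentwise direct sum on the disjoint union of the sample spaces, and $hP=(hp_k)_k$ for a function $h\geq0$. If $P\succeq Q$, the same holds after both $k$th measures are multiplied by a common positive constant.

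A tuple is {\it homogeneous} if its measures are mutually absolutely continuous, and {\it regular} if, in addition, all $dp_k/dp_\ell$ are essentially bounded. For homogeneous $P$, $\Phi_\alpha(P)$ is defined for all $\alpha\in\A$ and is multiplicative under $\boxtimes$. For $\Omega\subseteq\A$, we let $\mc P_\Omega$ be the class of homogeneous experiments with $\Phi_\alpha(P)<\infty$ for all $\alpha\in\Omega$. Thus $\mc P_\Delta$ contains all homogeneous experiments. By H\"older's inequality, $\mc P_\A$ is the class of experiments whose pairwise R\'enyi divergences of all finite orders are finite.

For a sublinear (convex and positively homogeneous) function $\varphi$ on $\R_+^d$, we write $\varphi(P)=\int\varphi(p_1,\ldots,p_d)$, using densities with respect to any dominating measure.

\begin{theorem}[\cite{Blackwell,Torgersen}]\label{thm:blackwell}
Let $P$ and $Q$ be tuples with the same total masses. If $P\succeq Q$, then $\varphi(P)\geq\varphi(Q)$ for every lower semicontinuous sublinear $\varphi:\R_+^d\to(-\infty,\infty]$. Conversely, if this inequality holds whenever $\varphi$ is a maximum of finitely many linear functions, then $P\succeq Q$.
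\end{theorem}

\subsection{Multivariate R\'enyi divergences and the regular case}

Let $\mc W$ be the compact set of triples $\omega=(k,s,\gamma)$, where $k\in[d]$, $s\in[1/d-1,\infty]$, and $\gamma\in\Delta$ has $\gamma_k=0$. For $s<\infty$, put $\alpha=(1+s)e_k-s\gamma$ and, for $p\in\R_{>0}^d$,
$$
g_\omega(p)=\frac{p^\alpha-\<\alpha,p\>}{s}\quad(s\neq0),\qquad
g_\omega(p)=\sum_\ell\gamma_\ell\Big(p_k\log\frac{p_k}{p_\ell}-p_k+p_\ell\Big)\quad(s=0).
$$
This function is continuous in $(\omega,p)$, nondecreasing in $s$, and sublinear in $p$. By the weighted AM-GM inequality, it is non-negative and vanishes exactly when $p_\ell=p_k$ for all $\ell$ with $\gamma_\ell>0$. We extend it to $\R_+^d$ as the increasing limit of $g_\omega(p+\eta\one)$ as $\eta\downarrow0$, and set $\Psi_\omega(P)=g_\omega(P)$. The corresponding limit of $p^\alpha$ defines $\Phi_\alpha(P)$ for arbitrary tuples when $\alpha\in A_+\cup A_-$.

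For an experiment $P$, let
$$
D_\omega(P)=\frac1s\log\big(1+s\Psi_\omega(P)\big)=\frac1s\log\Phi_\alpha(P).
$$
At $s=0$ this is read as $\Psi_\omega(P)=\sum_\ell\gamma_\ell\KL(p_k\|p_\ell)$. It is nondecreasing in $s$, and its limit at $s=\infty$ is the tropical divergence. Conditions \eqref{eq:temp} and \eqref{eq:kl} together say that $D_\omega(P)>D_\omega(Q)$ for all $\omega$ with $s<\infty$. If the $p_k$ are pairwise distinct, then $D_\omega(P)>0$ on $\mc W$. If $P$ is regular, then $\omega\mapsto D_\omega(P)$ is finite and continuous on $\mc W$.

\begin{theorem}[{\cite[Theorem 10]{Haapasalo}}]\label{thm:H}
If $P$ and $Q$ are regular experiments and $D_\omega(P)>D_\omega(Q)$ for all $\omega\in\mc W$, then $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$.
\end{theorem}

Let $V$ be the experiment on $[d]$ with $v_k(j)=(1+\delta_{kj})/(d+1)$. By Theorem \ref{thm:H}, every regular experiment is majorized by all large powers of $V$.

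For any experiment $P$ and $\eta\in(0,1)$, put $\bar p=\frac1d\sum_kp_k$ and $P_\eta=\big((1-\eta)p_k+\eta\bar p\big)_k$. Then $P_\eta$ is regular and $P\succeq P_{\eta'}\succeq P_\eta$ for $\eta'\leq\eta$. Sublinearity and monotone convergence give
\begin{equation}\label{eq:noise}
\Psi_\omega(P_\eta)\leq(1-\eta)\Psi_\omega(P),\qquad \Psi_\omega(P_\eta)\uparrow\Psi_\omega(P)\quad\text{as }\eta\downarrow0.
\end{equation}
Hence $\Psi_\omega(P)$ is lower semicontinuous in $\omega$, and $D_\omega(P)=\sup_\eta D_\omega(P_\eta)$ on all of $\mc W$.

\begin{lemma}\label{lem:dini}
Suppose that $D_\omega(Q)$ is finite and continuous on a compact set $\mc W_0\subseteq\mc W$, and that $D_\omega(P)>D_\omega(Q)$ on $\mc W_0$. Then $D_\omega(P_\eta)>D_\omega(Q)$ on $\mc W_0$ for some $\eta$. In particular, Theorem \ref{thm:H} holds for arbitrary $P$ and regular $Q$.
\end{lemma}

\begin{proof}
The sets $\{\omega\in\mc W_0\,|\,D_\omega(P_\eta)>D_\omega(Q)\}$ are relatively open, increase as $\eta\downarrow0$, and cover $\mc W_0$. So one of them is $\mc W_0$.
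\end{proof}

\section{Construction of catalysts}\label{sec:cat}

A kernel may leave some likelihood ratios unchanged. We record this by a partition $\pi$ of $[d]$, whose blocks are denoted by $I,J,K$. For $\alpha\in\A$, the {\it block sums} $a_I=\sum_{k\in I}\alpha_k$ form a vector $a\in\R^\pi$ with sum $1$. We define $e_K$, $A_+^\pi$, and $A_-^\pi$ in $\R^\pi$ just as in $\R^d$.

\begin{definition}
The pair $(P,Q)$ is {\it $\pi$-ordered on $\Omega\subseteq\A$} if, for every $\alpha\in\Omega$ with block sums $a$,
\begin{itemize}
\item[(C1)] $\Phi_\alpha(P)<\Phi_\alpha(Q)$ if $a\in A_+^\pi$,
\item[(C2)] $\Phi_\alpha(P)>\Phi_\alpha(Q)$ if $a\in A_-^\pi$, and
\item[(C3)] if $a=e_K$, then $\Phi_\alpha(P)=\Phi_\alpha(Q)$ and
$$
\int p^\alpha\log\frac{p_k}{p_\ell}>\int q^\alpha\log\frac{q_k}{q_\ell}\qquad\forall k\in K,\ \ell\notin K.
$$
\end{itemize}
\end{definition}

For the partition into singletons and $\Omega=\A$, these are conditions \eqref{eq:temp} and \eqref{eq:kl}. Throughout this section, $(P,Q)$ is $\pi$-ordered on $\Omega$ and we are in one of two cases:
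\begin{itemize}
\item[(O)] $\Omega$ is open and convex, $\Delta\subset\Omega$, and $P,Q\in\mc P_\Omega$.
\item[(S)] $\Omega=\Delta$, the blocks are singletons, and all pairwise Kullback-Leibler divergences of $P$ and of $Q$ are finite.
\end{itemize}

\subsection{The difference of two experiments as a second derivative}

We identify both $H=\{x\in\R^d\,|\,x_d=0\}$ and $\A$ with $\R^{d-1}$ by dropping the last coordinate. Then $\<\alpha,x\>$ is the standard pairing. For a homogeneous tuple $P$, let $\mu_P$ be the image of $p_d$ under the $H$-valued map $(\log dp_k/dp_d)_k$. We have $\mu_{P\boxtimes R}=\mu_P*\mu_R$. For a signed measure $\mu$ on $H$, we write $\hat\mu(\alpha)=\int e^{\<\alpha,x\>}\,d\mu(x)$, so that $\hat\mu_P(\alpha)=\Phi_\alpha(P)$.

Call a function $u$ on $\R^d$ {\it covariant} if $u(x+c\one)=e^cu(x)$ for all $c\in\R$. The partial derivatives of a smooth covariant $u$ are covariant and satisfy $\sum_k\partial_ku=u$. We put $\partial_I=\sum_{k\in I}\partial_k$.

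Let $\mc U$ be the set of functions $u(x)=\varphi(e^{x_1},\ldots,e^{x_d})$, with $\varphi$ smooth and sublinear on $\R_{>0}^d$, such that $u$ and its derivatives up to order three are $O(\sum_ke^{x_k})$. This set is invariant under translations. If $\varphi$ is a maximum of finitely many linear functions, mollifying $u$ in the variable $x$ gives elements of $\mc U$. By Theorem \ref{thm:blackwell} and dominated convergence, homogeneous tuples with equal masses therefore satisfy
\begin{equation}\label{eq:test}
P'\succeq Q'\quad\text{whenever}\quad\int u\,d(\mu_{P'}-\mu_{Q'})\geq0\quad\forall u\in\mc U.
\end{equation}

An {\it array} is a family $B=(B_{IJ})$ indexed by the unordered pairs of distinct blocks, and $\<B,B'\>$ is the sum of $B_{IJ}B'_{IJ}$ over these pairs. Define the arrays
$$
N_u(x)=\big(-\partial_I\partial_Ju(x)\big)_{IJ},\qquad n(a)=(-a_Ia_J)_{IJ}.
$$
For $u=e^{\<\alpha,\cdot\>}$ we have $N_u=u\,n(a)$.

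\begin{lemma}\label{lem:division}
There is an array $\Gamma$ of signed measures on $H$ with $\int e^{\<\alpha,x\>}d|\Gamma_{IJ}|<\infty$ for all $\alpha\in\Omega$ such that
\begin{equation}\label{eq:division}
\int u\,d(\mu_P-\mu_Q)=\int\<N_u,d\Gamma\>
\end{equation}
for $u\in\mc U$ and for $u=e^{\<\alpha,\cdot\>}$, $\alpha\in\Omega$. In particular, $\Phi_\alpha(P)-\Phi_\alpha(Q)=\<n(a),\hat\Gamma(\alpha)\>$.
\end{lemma}

\begin{proof}
Fix a block $K$ and an index $k\in K$. Let $\tau=\pm1$ be a fair random sign. If $\tau=1$, let $X=(\log dp_\ell/dp_k)_\ell$, sampled under $p_k$. If $\tau=-1$, let $X$ be the same vector for $Q$, sampled under $q_k$. Then $X_k=0$, and $\int v\,d(\mu_P-\mu_Q)=2\E[\tau v(X)]$ for covariant $v$.

Let $Z$ be the class of $X$ modulo the span of the indicator vectors $\one_I$ of the blocks. We claim that $Z$ is independent of $\tau$. In case (S), $Z$ is constant. In case (O), the linear functions of $Z$ are the $\<\zeta,X\>$ where $\zeta$ has vanishing block sums. The two conditional moment generating functions of $Z$ are thus $\Phi_{e_k+\zeta}(P)$ and $\Phi_{e_k+\zeta}(Q)$, and these are finite and equal near $\zeta=0$ by (C3).

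Put $\bar X=\E[X|Z]$ and $\xi=X-\bar X$. The vector $\xi$ is constant on blocks and $\xi_k=0$, so $\xi=\sum_{J\neq K}\xi_J\one_J$. Independence gives $\E[\tau v(\bar X)]=0$, whence
\begin{equation}\label{eq:taylor}
\int v\,d(\mu_P-\mu_Q)=2\sum_{J\neq K}\int_0^1\E\big[\tau\xi_J\,\partial_Jv(X-s\xi)\big]\,ds.
\end{equation}
Define the signed measure $G_{KJ}$ on $H$ by $\int w\,dG_{KJ}=2\int_0^1\E[\tau\xi_Jw(X-s\xi)]\,ds$ for covariant $w$. By convexity of the exponential function,
$$
\int e^{\<\alpha,x\>}\,d|G_{KJ}|\leq2\E\Big[|\xi|\big(e^{\<\alpha,X\>}+e^{\<\alpha,\bar X\>}\big)\Big].
$$

This is finite for $\alpha\in\Omega$. In case (O), $X$ has exponential moments near the origin, so $\xi$ has all moments. Also $e_k+r(\alpha-e_k)\in\Omega$ for some $r>1$, so Jensen's inequality gives $\E e^{r\<\alpha,\bar X\>}\leq\E e^{r\<\alpha,X\>}<\infty$, and H\"older's inequality applies. In case (S), $\bar X$ is constant, $e^{\<\alpha,X\>}\leq\sum_\ell e^{X_\ell}$, and $\E[|X|e^{X_\ell}]<\infty$ because the Kullback-Leibler divergences are finite. These bounds justify \eqref{eq:taylor} for $v=\partial_Ku$.

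Summing \eqref{eq:taylor} over $K$ and using $u=\sum_K\partial_Ku$, we get \eqref{eq:division} with $\Gamma_{IJ}=-G_{IJ}-G_{JI}$.
\end{proof}

Let $\mc C$ be the set of arrays $B_{IJ}=|y_I-y_J|^2$, where the $y_I$ are affinely independent points of a Euclidean space. Placing one point at the origin identifies $\mc C$ linearly with the positive definite Gram matrices, so $\mc C$ is an open convex cone. Its closure consists of all arrays of squared distances. For $\delta\geq0$, let $\mc C_\delta$ be the open convex set of those $B$ whose closed $\ell^1$-ball of radius $\delta$ lies in $\mc C$. We claim that
\begin{equation}\label{eq:cone}
\<B,N_u(x)\>\geq\delta\|N_u(x)\|_\infty\qquad\forall B\in\mc C_\delta,\ u\in\mc U.
\end{equation}
Indeed, the matrix $h_{k\ell}=p_kp_\ell\,\partial^2\varphi/\partial p_k\partial p_\ell$ at $p=e^x$ is positive semidefinite, has zero row sums, and equals $\partial_k\partial_\ell u$ off the diagonal. Setting $y_k=y_I$ for $k\in I$, we find for $B\in\mc C$ that
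$$
\<B,N_u\>=-\sum_{k<\ell}h_{k\ell}|y_k-y_\ell|^2=\sum_{k,\ell}h_{k\ell}\<y_k,y_\ell\>\geq0.
$$
Applying this throughout the ball gives \eqref{eq:cone}.

The array $\hat\Gamma(\alpha)$ need not lie in $\mc C$, but it can be corrected. For each ordered triple $r=(I,J,K)$ of distinct blocks, let $S_r(a)$ be the array with entry $a_K$ at $IJ$, entry $-a_J$ at $IK$, and zeros elsewhere. Note that $\<S_r(a),n(a)\>=0$.

\begin{lemma}\label{lem:pointwise}
For each $\alpha\in\Omega$ there are $c_r\in\R$ such that $\hat\Gamma(\alpha)+\sum_rc_rS_r(a)\in\mc C$.
\end{lemma}

\begin{proof}
Suppose first that $a=e_K$. For $k\in K$ and $\ell\in J\neq K$, put $\alpha_s=\alpha+s(e_\ell-e_k)$. Lemma \ref{lem:division} gives
$$
\Phi_{\alpha_s}(Q)-\Phi_{\alpha_s}(P)=s(1-s)\hat\Gamma_{KJ}(\alpha_s).
$$
Dividing by $s$ and letting $s\downarrow0$, we see from (C3) that $\hat\Gamma_{KJ}(\alpha)>0$. The array $S_{(I,J,K)}(e_K)$ is the unit array at $IJ$, so the entries not involving $K$ can be changed freely. It now suffices to take $y_K=0$ and mutually orthogonal $y_J$ with $|y_J|^2=\hat\Gamma_{KJ}(\alpha)$.

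Otherwise $a$ has two non-zero entries, which we label $a_1$ and $a_2$. We show that the $S_r(a)$ span $n(a)^\perp$. An array $M$ orthogonal to all of them satisfies $M_{IJ}a_K=M_{IK}a_J$ for distinct $I,J,K$. After subtracting a multiple of $n(a)$, we may assume that $M_{12}=0$. Then $M_{1K}a_2=M_{12}a_K=0$, and likewise $M_{2K}=0$. For the other pairs, $M_{IJ}a_1=M_{I1}a_J=0$. So $M=0$, as required.

It remains to find $B\in\mc C$ with $\<n(a),B\>=\Phi_\alpha(P)-\Phi_\alpha(Q)$. The image of $\mc C$ under $\<n(a),\cdot\>$ is an open convex cone in $\R$. For squared distances on the line,
$$
\<n(a),B\>=\Big(\sum_Ia_Iy_I\Big)^2-\sum_Ia_Iy_I^2.
$$
If some $a_I<0$, this is positive for $y_I=1$ and all other points $0$. If $a_I,a_J>0$, it is negative for $y_I=a_J$, $y_J=-a_I$, and all other points $0$. Hence the image contains $(-\infty,0)$ if $a\in A_+^\pi$, contains $(0,\infty)$ if $a\in A_-^\pi$, and is $\R$ in all other cases. Conditions (C1) and (C2) finish the proof.
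\end{proof}

\subsection{Slowly varying weights}

We need a density that looks like $e^{-\<\alpha,x\>}$ around each point, to an accuracy that may depend arbitrarily on the slope $\alpha$.

\begin{lemma}\label{lem:weight}
Let $\Omega\subseteq\R^{d-1}$ be open and convex and let $\varepsilon:\Omega\to(0,1]$ be continuous. There is a smooth convex $\psi:\R^{d-1}\to\R$, whose gradient $\alpha(x)=\nabla\psi(x)$ takes values in $\Omega$, such that
\begin{itemize}
\item[(i)] $\int e^{\<\beta,x\>-\psi(x)}\,dx<\infty$ for all $\beta\in\Omega$,
\item[(ii)] $\|\nabla^2\psi(x)\|\leq\varepsilon(\alpha(x))$, and
\item[(iii)] $0\leq1-e^{\psi(x)-\psi(x-y)-\<\alpha(x),y\>}\leq\varepsilon(\alpha(x))|y|^2$ for all $x$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
$$
\rho(\alpha)=\tfrac12\min\{1,{\rm dist}(\alpha,\Omega^c)\},\qquad\Lambda(\alpha)=\max\{\varepsilon(\alpha)^{-1},\rho(\alpha)^{-2}\}.
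$$
If $|\beta-\alpha|\leq\rho(\alpha)$, then $\rho(\alpha)\geq\frac23\rho(\beta)$. Hence the function $\Lambda^*(\beta)=\sup\{\Lambda(\alpha)\,|\,|\beta-\alpha|\leq\rho(\alpha)\}$ is bounded on compact subsets of $\Omega$.

Exhaust $\Omega$ by compact convex sets $C_j\subset{\rm int}\,C_{j+1}$. Choose smooth convex $\phi_j\geq0$ vanishing on $C_j$ and exceeding $j$ outside $C_{j+1}$, by mollifying a multiple of $({\rm dist}(\cdot,C_j)-c_j)_+$ with $c_j>0$ small. Then $\theta_0=|\cdot|^2+\sum_j\phi_j$ is smooth on $\Omega$, has compact sublevel sets, and has Hessian at least the identity. Let $\chi$ be smooth and convex, with $\chi'\geq1$ and $\chi'(t)\geq\sup\{\Lambda^*(\beta)\,|\,\theta_0(\beta)\leq t\}$. The Hessian of $\theta=\chi\circ\theta_0$ is at least $\Lambda^*$ times the identity.

For every $x$, the function $\theta-\<\cdot,x\>$ attains its minimum in $\Omega$. So $\nabla\theta:\Omega\to\R^{d-1}$ is a diffeomorphism. Let $\psi(x)=\max_{\beta\in\Omega}(\<\beta,x\>-\theta(\beta))$. Then $\nabla\psi=(\nabla\theta)^{-1}$ and $\nabla^2\psi(x)=\nabla^2\theta(\alpha(x))^{-1}$, which gives (ii). Restricting the maximum to a small ball around $\beta$ gives $\psi(x)\geq\<\beta,x\>+c|x|-C$ with $c>0$, which proves (i).

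The lower bound in (iii) is convexity. For the upper bound, evaluate $\rho$ and $\Lambda$ at $\alpha=\alpha(x)$. We have $\|\nabla^2\psi(x')\|\leq1/\Lambda$ as long as $|\alpha(x')-\alpha|\leq\rho$, and hence whenever $|x'-x|\leq\rho\Lambda$. For $|y|\leq\rho\Lambda$, Taylor's formula gives $\psi(x-y)-\psi(x)+\<\alpha,y\>\leq|y|^2/\Lambda$. For $|y|>\rho\Lambda$, we have $|y|^2/\Lambda\geq\rho^2\Lambda\geq1$. In both cases (iii) follows.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\Omega'\supset\Delta$ be open and convex, let $\delta\geq0$, and let $\Gamma'$ be an array of signed measures whose transforms converge absolutely on $\Omega'$. Suppose that $\hat\Gamma'(\alpha)+{\rm span}_r\,S_r(a)$ meets $\mc C_\delta$ for every $\alpha\in\Omega'$. Then there is a measure $\nu\neq0$ on $H$, with $\hat\nu<\infty$ on $\Omega'$, such that
\begin{equation}\label{eq:positive}
\int\<N_u,d(\Gamma'*\nu)\>\geq\delta\int\|N_u\|_\infty\,d\nu\qquad\forall u\in\mc U.
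\end{equation}
\end{proposition}

\begin{proof}
Since $\mc C_\delta$ is open and convex, a partition of unity gives smooth functions $c_r$ on $\Omega'$ such that
$$
B(\alpha):=\hat\Gamma'(\alpha)+\sum_rc_r(\alpha)S_r(a)\in\mc C_\delta\qquad\forall\alpha\in\Omega'.
$$
The function $m(\alpha)=\sum_{IJ}\int|y|^2e^{\<\alpha,y\>}d|\Gamma'_{IJ}|(y)$ is finite and continuous, because $\Omega'$ is open. Take $\psi$ from Lemma \ref{lem:weight} for a function $\varepsilon$ to be specified, subject to $\varepsilon|\nabla c_r|\leq1$ for all $r$. Put $\nu=e^{-\psi}$ and $h_r(x)=c_r(\alpha(x))\nu(x)$. By (ii), $\alpha(x)$ and $c_r(\alpha(x))$ are Lipschitz in $x$. By (i) and the openness of $\Omega'$, $h_r$ and $\nabla h_r$ are therefore integrable against $\sum_ke^{x_k}$.

On covariant functions restricted to $H$, we have $\partial_d=1-\sum_{k<d}\partial_k$. The formal adjoints on $H$ are thus $\partial_k^*=-\partial_k$ for $k<d$ and $\partial_d^*=1+\sum_{k<d}\partial_k$. They satisfy $\partial_k^*\nu=\alpha_k(x)\nu$ for all $k\in[d]$. Let $S_r(\partial^*)$ be the array of operators obtained from $S_r(a)$ by replacing each $a_I$ with $\partial_I^*=\sum_{k\in I}\partial_k^*$. For $r=(I,J,K)$, integration by parts gives
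\begin{equation}\label{eq:syzygy}
\int\<N_u,S_r(\partial^*)h_r\>\,dx=-\int\big(\partial_K\partial_I\partial_Ju-\partial_J\partial_I\partial_Ku\big)h_r\,dx=0.
\end{equation}

Consider the array
$$
\tilde B(x)=\frac1{\nu(x)}\Big(\int\nu(x-y)\,d\Gamma'(y)+\sum_rS_r(\partial^*)h_r(x)\Big).
$$
Write $\alpha=\alpha(x)$. By (iii), the contribution of the integral differs from $\hat\Gamma'(\alpha)$ by at most $\varepsilon(\alpha)m(\alpha)$ in $\ell^1$-norm. By (ii) and the product rule, the $r$th term differs from $c_r(\alpha)S_r(a)$ by at most $C_d\,\varepsilon(\alpha)|\nabla c_r(\alpha)|$, where $C_d$ depends only on $d$. We choose $\varepsilon$ so that
$$
\varepsilon(\alpha)\Big(m(\alpha)+C_d\sum_r|\nabla c_r(\alpha)|\Big)<{\rm dist}_{\ell^1}\big(B(\alpha),\mc C_\delta^c\big).
$$
Then $\tilde B(x)\in\mc C_\delta$ for every $x$. By \eqref{eq:syzygy}, the left side of \eqref{eq:positive} equals $\int\<N_u,\tilde B\>\nu\,dx$, and \eqref{eq:cone} completes the proof.
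\end{proof}

\begin{proposition}\label{prop:catalyst}
In both cases {\rm(O)} and {\rm(S)}, there is $R\in\mc P_\Omega$ with $P\boxtimes R\succeq Q\boxtimes R$.
\end{proposition}

\begin{proof}
If $\pi$ has only one block, then (C3) gives $\mu_P=\mu_Q$ and any $R$ will do. Otherwise, it suffices to find a measure $\nu\neq0$, with $\hat\nu<\infty$ on $\Omega$, such that
\begin{equation}\label{eq:goal}
\int\<N_u,d(\Gamma*\nu)\>\geq0\qquad\forall u\in\mc U.
\end{equation}
Indeed, apply \eqref{eq:division} to the translates of $u$ and integrate against $\nu$. This shows that the left side of \eqref{eq:goal} is $\int u\,d\big((\mu_P-\mu_Q)*\nu\big)$. The tuple $R_0=(e^{x_k}\nu)_k$ has $\mu_{R_0}=\nu$, so $P\boxtimes R_0\succeq Q\boxtimes R_0$ by \eqref{eq:test}. Normalizing its measures gives $R$.

In case (O), \eqref{eq:goal} follows from Lemma \ref{lem:pointwise} and Proposition \ref{prop:positive} with $\delta=0$.

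In case (S), $\hat\Gamma$ is continuous on the compact set $\Delta$. Lemma \ref{lem:pointwise} and a partition of unity give smooth $c_r$ on $\A$ and $\delta>0$ such that $\hat\Gamma+\sum_rc_rS_r\in\mc C_{2\delta}$ on $\Delta$. Split $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ has compact support and $\kappa=\sum_{IJ}|\Gamma''_{IJ}|$ satisfies $\hat\kappa\leq\delta/2$ on $\Delta$. Then $\hat\Gamma'+\sum_rc_rS_r\in\mc C_\delta$ on $\Delta$, and hence on an open convex neighbourhood of $\Delta$. Proposition \ref{prop:positive} provides a measure $\nu_0$ for $\Gamma'$.

Following \cite{Ruzsa}, put $\nu=\nu_0*\sum_{j\geq0}(\kappa/\delta)^{*j}$. Then $\hat\nu\leq2\hat\nu_0$ on $\Delta$ and $\kappa*\nu\leq\delta\nu$. As $\mc U$ is translation invariant, \eqref{eq:positive} passes from $\nu_0$ to $\nu$. Therefore
$$
\int\<N_u,d(\Gamma'*\nu)\>\geq\delta\int\|N_u\|_\infty\,d\nu\geq\int\|N_u\|_\infty\,d(\kappa*\nu)\geq-\int\<N_u,d(\Gamma''*\nu)\>,
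$$
which is \eqref{eq:goal}.
\end{proof}

\section{Simulation of tails}\label{sec:tails}

We turn to large samples. The following notion says that the tails of $Q$ can be produced exactly from an arbitrarily small portion of $P$.

\begin{definition}
An experiment $P$ {\it covers the tails} of a homogeneous experiment $Q$ if there are a sub-Markov kernel $T$ and a real function $f$ on the sample space of $Q$ such that $\inf f>0$, the likelihood ratios of $Q$ are bounded on each set $\{f\leq L\}$, and
$$
Tp_k=(fq_k)\otimes v_k\qquad\forall k\in[d].
$$
\end{definition}

The next result assumes no finiteness of the divergences of either experiment.

\begin{proposition}\label{prop:tails}
Suppose that $P$ covers the tails of $Q$, and that $D_\omega(P)>D_\omega(Q)$ whenever $s<\infty$ and $D_\omega(Q)<\infty$. Then $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$.
\end{proposition}

\begin{proof}
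For $L\geq2$ so large that $\{f\leq L\}$ is not a null set, let $Q_L$ and $Q^L$ be the restrictions of $Q$ to $\{f\leq L\}$ and to $\{f>L\}$. Multiplying $T$ by $1_{\{f>L\}}/f$ gives a kernel of total mass $h\leq1/L$ which sends $P$ to $Q^L\boxtimes V$. Hence $hP\succeq Q^L\boxtimes V$. The tuple $P_L=(1-h)P$ has the same masses as $Q_L$, and
\begin{equation}\label{eq:split}
P\succeq P_L\boxplus(Q^L\boxtimes V).
\end{equation}
Since $g_\omega\geq0$, Theorem \ref{thm:blackwell} gives
\begin{equation}\label{eq:portion}
\Psi_\omega(Q^L)\leq\frac1L\Psi_\omega(P),\qquad\Psi_\omega(P_L)\geq\Big(1-\frac1L\Big)\Psi_\omega(P).
\end{equation}
We now choose $L$ so that $P_L$ exceeds $Q_L$ in every divergence.

For $0<s<\infty$, the function $p^\alpha$ is non-negative and sublinear, and $\Phi_\alpha(V)\geq2^s/d$. Using the kernel $T$, we get $\Phi_\alpha(P)\geq(\inf f)\Phi_\alpha(Q)2^s/d$. Also $\Phi_\alpha(P_L)\geq\frac12\Phi_\alpha(P)$. So there is $s_0>0$, independent of $L$, such that
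\begin{equation}\label{eq:larges}
\Phi_\alpha(P_L)\geq2^{s/2}\Phi_\alpha(Q_L)\qquad\text{for }s_0\leq s<\infty.
\end{equation}

On the compact set $\{s\leq s_0\}$, $\Psi_\omega(Q_L)$ is finite and continuous. If $\Psi_\omega(P)<\infty$, then $\Psi_\omega(Q)<\infty$ by \eqref{eq:portion}, and so $\Psi_\omega(P)>\Psi_\omega(Q)$ by hypothesis. In particular, $\Psi_\omega(P)$ is always positive. The ratios $\Psi_\omega(Q_L)/\Psi_\omega(P)$, read as $0$ when the denominator is infinite, are thus upper semicontinuous. They increase with $L$ and, by \eqref{eq:portion}, converge uniformly. Their limit is upper semicontinuous and everywhere less than $1$, so its maximum is less than $1$. For large $L$, \eqref{eq:portion} now gives $\Psi_\omega(P_L)>\Psi_\omega(Q_L)$ for all $s\leq s_0$. We fix such an $L$.

Normalize $P_L$ and $Q_L$ by their common masses. This multiplies both sides of \eqref{eq:larges} by the same factor, and changes $\Psi_\omega$ by the same increasing affine map for both tuples. The normalized experiments therefore satisfy strict inequalities on all of $\mc W$, including $s=\infty$. By Lemma \ref{lem:dini}, there is $j_0$ such that $P_L^{\boxtimes j}\succeq Q_L^{\boxtimes j}$ for $j\geq j_0$.

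For each of the finitely many $j<j_0$, all large powers of $V$ majorize the normalization of $Q_L^{\boxtimes j}$. Hence, for large $n$,
$$
P_L^{\boxtimes j}\boxtimes V^{\boxtimes(n-j)}\succeq Q_L^{\boxtimes j}\qquad\forall j\in\{0,\ldots,n\}.
$$
Expand the $n$th powers of the right side of \eqref{eq:split} and of $Q=Q_L\boxplus Q^L$ by the binomial formula. Comparing them term by term gives $P^{\boxtimes n}\succeq Q^{\boxtimes n}$.
\end{proof}

We next derive tail covering from the divergences. For $P\in\mc P_\A$ and $\beta\in\A$, let ${\rm Var}_\beta$ denote the variance under the probability measure with density $p^\beta/\Phi_\beta(P)$. For $\alpha\in A_k$, define $\sigma_P(\alpha)\geq0$ by
$$
\sigma_P(\alpha)^2=\max_{\beta\in[e_k,\alpha]}\ \sum_{\ell\neq k}{\rm Var}_\beta\Big(\log\frac{dp_k}{dp_\ell}\Big),
$$
where $[e_k,\alpha]$ is the line segment. This function is continuous, and the formula extends it continuously to $e_k$. The growth condition mentioned in the introduction is
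\begin{equation}\label{eq:growth}
\liminf_{\alpha\in A_-,\ |\alpha|\to\infty}\frac{D_\alpha(P)-D_\alpha(Q)}{1+\sigma_P(\alpha)}>0.
\end{equation}

\begin{proposition}\label{prop:cover}
If $P,Q\in\mc P_\A$ satisfy \eqref{eq:temp}, \eqref{eq:kl}, and \eqref{eq:growth}, then $P^{\boxtimes n}$ covers the tails of $Q^{\boxtimes n}$ for all large $n$.
\end{proposition}

\begin{proof}
We first fix $k$ and consider vectors $t=(t_\ell)_{\ell\neq k}\geq0$. Put $|t|=\sum_\ell t_\ell$, $\alpha(t)=(1+|t|)e_k-\sum_\ell t_\ell e_\ell$, and $w(t)=1+\sigma_P(\alpha(t))$. The function $F_P(t)=\log\Phi_{\alpha(t)}(P)$ is the cumulant generating function of $(\log dp_k/dp_\ell)_{\ell\neq k}$ under $p_k$, and similarly for $F_Q$. The difference $D_\omega(P)-D_\omega(Q)$ is continuous and positive for $0\leq s<\infty$. Together with \eqref{eq:growth}, this gives $c>0$ such that
$$
F_P(t)-F_Q(t)\geq4c|t|w(t)\qquad\forall t\geq0.
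$$
Let $n$ satisfy $cn\geq1$ and $c^2n\geq8$. Write $p_\ell^n$ and $q_\ell^n$ for the $n$-fold product measures, and put
$$
X=\Big(\log\frac{dp_k^n}{dp_\ell^n}\Big)_{\ell\neq k},\quad Y=\Big(\log\frac{dq_k^n}{dq_\ell^n}\Big)_{\ell\neq k},\quad b(t)=cnw(t),\quad M(t)=n\nabla F_P(t)-b(t)\one.
$$
Consider the events
\begin{align*}
E(t)&=\{\|X-n\nabla F_P(t)\|_\infty\leq b(t)/2\},\\
G(t)&=\{Y_\ell\leq M_\ell(t)+1\text{ for all }\ell,\text{ and }Y_\ell\geq M_\ell(t)-1\text{ whenever }t_\ell>0\}.
\end{align*}
Under $p_k^n$ tilted by $e^{\<t,X\>}$, Chebyshev's inequality shows that $E(t)$ has probability at least $1-4/(c^2n)\geq1/2$. Undoing the tilt, and applying Markov's inequality to $e^{\<t,Y\>}$, we obtain
$$
p_k^n(E(t))\geq\tfrac12e^{nF_P(t)-\<t,M(t)\>-\frac32|t|b(t)},\qquad q_k^n(G(t))\leq e^{nF_Q(t)-\<t,M(t)\>+|t|}.
$$
As $b(t)\geq1$, it follows that
\begin{equation}\label{eq:ratio}
q_k^n(G(t))\big/p_k^n(E(t))\leq2e^{-|t|b(t)}.
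\end{equation}

We show that countably many of the $G(t)$ cover almost all of the sample space. Let $y$ lie in the support of the law of $Y$ under $q_k^n$. Convexity gives $\<t,\nabla F_P(t)\>\geq F_P(t)$, so
$$
\<t,M(t)-y\>\geq nF_Q(t)+3|t|b(t)-\<t,y\>\geq2|t|+\log q_k^n(\|Y-y\|_\infty\leq1).
$$
This is positive when $|t|=\rho$ for a large enough $\rho$. By the Hartman-Stampacchia theorem \cite{HS}, a continuous vector field $W$ on a compact convex set has a point $t$ with $\<W(t),t'-t\>\geq0$ for all $t'$ in the set. We apply this to $M-y$ on $\{t\geq0,\ |t|\leq\rho\}$. The choice $t'=0$ gives $\<t,M(t)-y\>\leq0$, so $|t|<\rho$. Increasing single coordinates then gives $M(t)\geq y$, and consequently $M_\ell(t)=y_\ell$ whenever $t_\ell>0$.

For each value of the pair $(\lfloor M(t)\rfloor,{\rm supp}\,t)$ that occurs for some $t\geq0$, choose one such vector $t^i$. By the preceding paragraph, the sets $G(t^i)$ cover the sample space up to a null set. Choose disjoint $G_i\subseteq G(t^i)$ with the same union, and put $E_i=E(t^i)$.

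The definition of $\sigma_P$ gives $\|\nabla F_P(t)-\nabla F_P(0)\|_\infty\leq|t|w(t)^2$. Treating $|t|\leq1$ and $|t|\geq1$ separately, we find $\|M(t)\|_\infty\leq C\big(1+(|t|w(t))^2\big)$, with $C$ independent of $t$. Hence the number of indices $i$ with $|t^i|w(t^i)\leq z$ grows at most polynomially in $z$. By \eqref{eq:ratio}, the measure
$$
\tilde q_k=\sum_i\frac{1_{G_i}\,q_k^n}{p_k^n(E_i)}
$$
is therefore finite.

We carry out this construction for every $k$, with a common $c$. As the measures $\tilde q_k$ are finite, there is a positive, nondecreasing, unbounded function of $\max_{j,\ell}dq_j^n/dq_\ell^n$, call it $f$, such that $\int f\,d\tilde q_k\leq d^{-2}$ for all $k$. Using the sets belonging to the index $k$, define
$$
T_k(dy|x)=\sum_i\frac{1_{E_i}(x)}{p_k^n(E_i)}\,1_{G_i}(y)f(y)\,q_k^n(dy).
$$
This kernel has total mass at most $d^{-2}$, and $T_kp_\ell^n=W_{k\ell}\,fq_\ell^n$ for functions $W_{k\ell}$ with $W_{kk}=1$. For $\ell\neq k$, we have $X_\ell\geq M_\ell(t^i)+b(t^i)/2$ on $E_i$ and $Y_\ell\leq M_\ell(t^i)+1$ on $G_i$. So, on $G_i$,
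$$
0\leq W_{k\ell}=\frac{p_\ell^n(E_i)}{p_k^n(E_i)}\,e^{Y_\ell}\leq e^{1-cn/2}.
$$
For large $n$, the matrix $W(y)$ is thus uniformly close to the identity. Since $v_\ell(j)\in(0,1)$, the solution of the linear system $\sum_k\lambda_{jk}(y)W_{k\ell}(y)=v_\ell(j)$, $j,\ell\in[d]$, then has all $\lambda_{jk}(y)\in[0,1]$. The kernel
$$
T(dy\times\{j\}|x)=\sum_k\lambda_{jk}(y)T_k(dy|x)
$$
is sub-Markov and sends $p_\ell^n$ to $(fq_\ell^n)\otimes v_\ell$ for every $\ell$.
\end{proof}

\section{Conditions for majorization and their consequences}\label{sec:main}

\subsection{Necessary and sufficient conditions for catalytic majorization}

\begin{theorem}\label{thm:cat}
Let $\Omega\subseteq\A$ be open and convex with $\Delta\subset\Omega$, and let $P,Q\in\mc P_\Omega$. There is $R\in\mc P_\Omega$ with $P\boxtimes R\succeq Q\boxtimes R$ if and only if $(P,Q)$ is $\pi$-ordered on $\Omega$ for some partition $\pi$ of $[d]$.

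In particular, for $P,Q\in\mc P_\A$, conditions \eqref{eq:temp} and \eqref{eq:kl} imply the existence of a catalyst in $\mc P_\A$. If $P$ and $Q$ are untied, these conditions are also necessary.
\end{theorem}

\begin{proof}
Sufficiency is case (O) of Proposition \ref{prop:catalyst}.

For necessity, let a kernel send $P\boxtimes R$ to $Q\boxtimes R$. Draw its input from the average of the measures $p_k\otimes r_k$, and let $L_k$ be the density of $p_k\otimes r_k$ with respect to this average. Then $L'_k=\E[L_k|\text{output}]$ is the density of $q_k\otimes r_k$ with respect to the law of the output, and it is almost surely positive. The variables $Z_k=L_k/L_k'$ satisfy $\E[Z_k|\text{output}]=1$.

Let $\pi$ be the partition in which $k$ and $\ell$ share a block exactly when $Z_k=Z_\ell$ almost surely. Write $Z=(Z_I)_{I\in\pi}$ for the common values. For $\alpha\in\Omega$ with block sums $a$,
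\begin{equation}\label{eq:gap}
\Phi_\alpha(R)\big(\Phi_\alpha(P)-\Phi_\alpha(Q)\big)=\E\big[(L')^\alpha\big(Z^a-\<a,Z\>\big)\big].
\end{equation}
The difference $Z^a-\<a,Z\>$ vanishes if $a=e_K$. It is non-positive for $a\in A_+^\pi$ and non-negative for $a\in A_-^\pi$. In these two cases it vanishes only where all $Z_I$ with $a_I\neq0$ coincide, and this fails with positive probability by the definition of $\pi$. This proves (C1), (C2), and the equality in (C3).

Now let $a=e_K$, $k\in K$, and $\ell\in J\neq K$. Apply \eqref{eq:gap} to $\alpha_s=\alpha+s(e_\ell-e_k)$, divide by $-s$, and let $s\downarrow0$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\Phi_\alpha(R)\lim_{s\downarrow0}\frac{\Phi_{\alpha_s}(Q)-\Phi_{\alpha_s}(P)}{s}\geq\E\Big[(L')^\alpha\Big(Z_K\log\frac{Z_K}{Z_J}-Z_K+Z_J\Big)\Big]>0.
\end{equation}
This is the inequality in (C3).

Finally, if $k\neq\ell$ share a block, then (C3) gives $\Phi_\alpha(P)=\Phi_\alpha(Q)$ on $[e_k,e_\ell]$. So for an untied pair all blocks are singletons.
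\end{proof}

The partition is determined by the pair: by (C1) and (C3), $k$ and $\ell$ share a block exactly when $\Phi_\alpha(P)=\Phi_\alpha(Q)$ on $[e_k,e_\ell]$. When no moment condition is placed on the catalyst, the region $A_-$ drops out.

\begin{theorem}\label{thm:simplex}
Let $P$ be any experiment, and let $Q$ satisfy $\KL(q_k\|q_\ell)<\infty$ for all $k,\ell$. If $D_\alpha(P)>D_\alpha(Q)$ for all $\alpha\in A_+$ and \eqref{eq:kl} holds, then $P\boxtimes R\succeq Q\boxtimes R$ for some homogeneous experiment $R$. If $P$ and $Q$ are untied, the converse holds as well.
\end{theorem}

\begin{proof}
For $s\leq0$, we have $0\leq g_{(k,s,\gamma)}\leq\sum_{\ell\neq k}g_{(k,0,e_\ell)}$. By dominated convergence, $D_\omega(Q)$ is finite and continuous on $\{s\leq0\}$. Lemma \ref{lem:dini} lets us replace $P$ by the regular experiment $P_\eta\preceq P$, and case (S) of Proposition \ref{prop:catalyst} applies.

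For the converse, the derivations of \eqref{eq:gap} and \eqref{eq:fatou} remain valid for $\alpha\in\Delta$ and arbitrary $P$, with $0^0=1$. As before, the blocks are singletons, and \eqref{eq:gap} gives the inequalities on $A_+$. For $\alpha=e_k$, monotone convergence gives $(1-\Phi_{\alpha_s}(P))/s\to\KL(p_k\|p_\ell)\in[0,\infty]$, and likewise for $Q$. So \eqref{eq:fatou} gives \eqref{eq:kl}.
\end{proof}

\begin{remark}
Theorem \ref{thm:cat} goes beyond \cite{Farooq,Haapasalo} even on finite sample spaces. Liu \cite[Proposition 1 and Theorem 4]{Liu} gives a pair with three states and two outcomes that satisfies \eqref{eq:temp} and \eqref{eq:kl} but is not ordered at any sample size; see also \cite{Bal}. By Theorem \ref{thm:cat}, this pair has a catalyst in $\mc P_\A$.
\end{remark}

\subsection{Conditions for large-sample majorization}

\begin{theorem}\label{thm:LS}
Let $P\in\mc P_\A$ and let $Q$ be any experiment. If \eqref{eq:temp}, \eqref{eq:kl}, and \eqref{eq:growth} hold, then $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$. Conversely, if $P$ and $Q$ are untied and $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for some $n$, then \eqref{eq:temp} and \eqref{eq:kl} hold.
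\end{theorem}

\begin{proof}
In both directions $D_\alpha(Q)\leq D_\alpha(P)$ on $A_-$, so $Q\in\mc P_\A$.

The set of $n$ with $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ is closed under addition. By Propositions \ref{prop:cover} and \ref{prop:tails}, it contains all large multiples of every large integer. Its greatest common divisor is therefore $1$, and so it contains all large integers.

For the converse, the uniform direct sum of the experiments $P^{\boxtimes j}\boxtimes Q^{\boxtimes(n-1-j)}$, $0\leq j<n$, is a catalyst \cite{Duan}. It belongs to $\mc P_\A$, so Theorem \ref{thm:cat} applies.
\end{proof}

For regular $P$ and $Q$, the function $\sigma_P$ is bounded, and continuity on $\mc W$ shows that \eqref{eq:growth} is equivalent to the strict tropical inequalities. Thus Theorem \ref{thm:LS} contains Theorem \ref{thm:H}. The function $\sigma_P$ is also bounded for Gaussian experiments with a common covariance, since tilting only moves the mean. In general, the denominator in \eqref{eq:growth} cannot be omitted.

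\begin{proposition}\label{prop:example}
For $d=2$, there are $P,Q\in\mc P_\A$ which satisfy \eqref{eq:temp}, \eqref{eq:kl}, and $\inf_{\alpha\in A_-}(D_\alpha(P)-D_\alpha(Q))>0$, but for which no power of $P$ majorizes even one copy of $Q$.
\end{proposition}

\begin{proof}
Let $U(x)$ be the experiment with distributions $(e^x,1)/(1+e^x)$ and $(1,e^x)/(1+e^x)$. For $\alpha=(1+s,-s)$ with $s\geq0$, and for its mirror image,
$$
\tfrac12e^{sx}\leq\Phi_\alpha(U(x))=\frac{\cosh((s+\frac12)x)}{\cosh(x/2)}\leq e^{sx}.
$$
Put $x_j=j!$ and $w_j=e^{-x_j^2}$, and fix a large $j_0$. Let $P$ be the direct sum of $w_jU(x_j)$, $j\geq j_0$, and $wU(1)$. Let $Q$ be the direct sum of $jw_jU(x_j/2)$, $j\geq j_0$, and $w'U(0)$. Here $w$ and $w'$ make the total masses $1$. Both experiments belong to $\mc P_\A$.

For $s\leq1$, we have $\Psi_\omega(P)\geq w\Psi_\omega(U(1))$ and $\Psi_\omega(Q)\leq\sum_{j\geq j_0}jw_je^{x_j/2}$. So $D_\omega(P)>D_\omega(Q)$ in this compact range once $j_0$ is large. Let $2c>0$ be the Kullback-Leibler divergence of $U(1)$, so that $\Phi_\alpha(U(1))\geq e^{2cs}$ for $s\geq0$. For large $j_0$ and all $s\geq1$,
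$$
we^{2cs}\geq e^{cs}w',\qquad\tfrac12e^{sx_j}\geq e^{cs}je^{sx_j/2}\quad(j\geq j_0).
$$
Hence $\Phi_\alpha(P)\geq e^{cs}\Phi_\alpha(Q)$, that is, $D_\alpha(P)\geq D_\alpha(Q)+c$ for $s\geq1$.

Now fix $n$ and let $\varphi_j(p)=(p_1-e^{x_j/2-1}p_2)_+$. The $j$th summand of $Q$ gives $\varphi_j(Q)\geq jw_j/4$. For large $j$ we have $nx_{j-1}\leq x_j/2-1$. Then $\varphi_j$ vanishes on a sample from $P^{\boxtimes n}$ unless some observation comes from a summand of index at least $j$. Thus $\varphi_j(P^{\boxtimes n})\leq n\sum_{i\geq j}w_i\leq2nw_j$. Taking also $j>8n$, we conclude from Theorem \ref{thm:blackwell} that $P^{\boxtimes n}\not\succeq Q$.
\end{proof}

By Theorem \ref{thm:cat}, this pair nevertheless has a catalyst in $\mc P_\A$.

\subsection{Optimal rates and asymptotic majorization}

Let $r(P\to Q)$ be the supremum of $m/n$ over the integers $m\geq0$ and $n\geq1$ with $P^{\boxtimes n}\succeq Q^{\boxtimes m}$. The formula below is proved in \cite{Haapasalo} for regular $P$ and $Q$. Proposition \ref{prop:example} shows that it can fail in $\mc P_\A$ without a further assumption.

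\begin{corollary}
Suppose that $P\in\mc P_\A$ consists of pairwise distinct measures and that $\sigma_P(\alpha)=O(D_\alpha(P))$ on $A_-$. Then, for every experiment $Q$,
$$
r(P\to Q)=\inf_{\alpha\in A_+\cup A_-}\frac{D_\alpha(P)}{D_\alpha(Q)}.
$$
\end{corollary}

\begin{proof}
Call the infimum $r$. Monotonicity and additivity give $r(P\to Q)\leq r$. Let $0<m/n<r$ and put $c=1-m/(nr)>0$. Then $nD_\alpha(P)-mD_\alpha(Q)\geq cnD_\alpha(P)>0$. Letting $s\uparrow0$ gives the same bound for the Kullback-Leibler divergences. On $A_-$, $D_\alpha(P)$ is bounded away from zero and $\sigma_{P^{\boxtimes n}}=\sqrt n\,\sigma_P$. Hence Theorem \ref{thm:LS} applies to $P^{\boxtimes n}$ and $Q^{\boxtimes m}$, and $r(P\to Q)\geq m/n$.
\end{proof}

If a small error in the target is tolerated, no assumptions remain. This confirms the expectation at the end of \cite{Haapasalo}, and extends the results of \cite{Farooq,Verhagen} for finite sample spaces, which also perturb the target by noise.

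\begin{corollary}
For arbitrary experiments $P$ and $Q$, the following are equivalent:
\begin{itemize}
\item[(a)] $D_\alpha(P)\geq D_\alpha(Q)$ in $[0,\infty]$ for all $\alpha\in A_+\cup A_-$.
\item[(b)] For every $\varepsilon>0$, $P$ majorizes in large samples an experiment whose measures are within $\varepsilon$ of those of $Q$ in total variation.
\end{itemize}
\end{corollary}

\begin{proof}
Each $g_\omega$ is non-negative and lower semicontinuous. By Fatou's lemma, $D_\alpha$ is lower semicontinuous in total variation, so (b) implies (a).

Assume (a). If $p_k=p_\ell$, then $q_k=q_\ell$, and the index $\ell$ can be deleted; the case of one remaining index is trivial. So we may assume that $D_\omega(P)>0$ on $\mc W$. Taking limits in $s$ gives $D_\omega(P)\geq D_\omega(Q)$ on $\mc W$. By Lemma \ref{lem:dini}, it suffices to show that $D_\omega(P)>D_\omega(Q_\eta)$ for all $\omega$ and $\eta$.

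For $s<\infty$, this follows from \eqref{eq:noise} and the finiteness of $\Psi_\omega(Q_\eta)$. For $s=\infty$, put $G=\exp D_\omega(Q)$. The claim is clear if $G=1$ or $G=\infty$. Otherwise $q_k\leq Gq^\gamma$ almost everywhere. The densities $q'$ of $Q_\eta$ satisfy $(1-\eta)q^\gamma+\eta\bar q\leq(q')^\gamma\leq d\bar q$, by concavity of the geometric mean. Therefore
$$
q'_k\leq G(q')^\gamma-(G-1)\eta\bar q\leq\big(G-(G-1)\eta/d\big)(q')^\gamma,
$$
and so $D_\omega(Q_\eta)<\log G\leq D_\omega(P)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Catalytic majorization within each class $\mc P_\Omega$, for $\Omega$ an open convex neighbourhood of the simplex, is characterized exactly by the transform $\Phi_\alpha$ on $\Omega$. Neither bounded likelihood ratios nor tropical conditions are needed. Large-sample majorization also extends to unbounded experiments, but it depends on the tails in a way that a uniform gap between the divergences does not control.

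Several questions are not settled here. Our catalysts have unbounded likelihood ratios even when $P$ and $Q$ are regular. We do not determine when a regular catalyst exists in the presence of tropical equalities, and in particular we do not recover the finite catalysts of \cite{Klimesh,Turgut}. Theorem \ref{thm:simplex} leaves out targets with infinite Kullback-Leibler divergences, and its converse leaves out tied pairs. Finally, \eqref{eq:growth} is only a sufficient tail condition, and an exact criterion for large-sample majorization remains open.

\end{document}
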